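\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bF}{\overline{\F}}
\newcommand{\bE}{\overline{E}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Fr}{{\rm Frob}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\Ht}{{\rm Ht}}
\newcommand{\den}{{\rm den.sup}\,}

\title[Artin representations and recurring Hecke eigenvalues]
{Artin representations for real analytic Siegel cusp forms of weight $(2,1)$ with a recurring Hecke eigenvalue}
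\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a real analytic Siegel cusp eigenform of weight $(2,1)$ with infinitesimal character zero. Kim and Yamauchi attached an Artin representation $\rho_F:G_\Q\lra GSp_4(\C)$ to $F$, assuming mod $\ell$ Galois representations, a rational structure on the Hecke module, and the integrality of almost all Hecke polynomials. We keep only the first assumption, and only for infinitely many $\ell$. We prove that $\rho_F$ then exists if and only if the middle coefficient of the Hecke polynomial takes one value, or the eigenvalue of $T(p)$ takes one non-zero value, on a set of primes of positive upper density. Under their first two assumptions, it is enough that the eigenvalue of $T(p)$ be a non-zero algebraic integer on a set of primes whose reciprocals have divergent sum.
\end{abstract}
\maketitle
\tableofcontents

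\section{Introduction}

An automorphic representation whose archimedean parameter is trivial on $\C^\times$ is expected to come from a continuous complex representation of $G_\Q={\rm Gal}(\overline\Q/\Q)$, that is, from an Artin representation. For elliptic eigenforms of weight one this is the theorem of Deligne and Serre \cite{DS}. For $GSp_4$ the corresponding forms are not holomorphic, and the construction of Kim and Yamauchi \cite{KY1} is conditional.

We recall their result. Let $F\in S_{(2,1)}(\Gamma(N),-\frac5{12},0)$ be a real analytic Siegel cusp form of weight $(2,1)$ as in \cite{KY1}. Suppose that $F$ has central character $\varepsilon$ and Hecke eigenvalues $a_{1,p},a_{2,p}$ for $p\nmid N$, and let $\pi_F$ be its cuspidal representation. Put
$$\omega(p)=\varepsilon(p^{-1}),\qquad a_p=a_{1,p},\qquad b_p=pa_{2,p}+(1+p^{-2})\omega(p).$$
Then $\omega$ is an odd Dirichlet character, and the Hecke polynomial is
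$$H_p(T)=1-a_pT+b_pT^2-\omega(p)a_pT^3+\omega(p)^2T^4.$$
Let $E=\Q(a_p,b_p,\omega(p):p\nmid N)\subset\C$ be the Hecke field. We write $\nu$ for the similitude character of $GSp_4$. A representation is symplectically odd if $\nu$ takes the value $-1$ on complex conjugation. Theorem 1.1 of \cite{KY1} attaches an Artin representation to $F$ under four assumptions:
\begin{enumerate}
\item[(TR)] $\pi_F$ has a transfer to $GL_4$;
\item[(Gal)] for every finite place $\lambda$ of $E$ above a prime $\ell\nmid 2N$, there is a mod $\lambda$ representation attached to $F$;
\item[(Rat)] the Hecke module generated by $F$ has a rational structure;
\item[(Int)] $a_p$ and $b_p$ are algebraic integers for almost all $p$.
\end{enumerate}
Throughout, ``almost all'' means all but finitely many. A \emph{mod $\lambda$ representation attached to $F$} is a continuous, semisimple, symplectically odd representation $\br_\ell:G_\Q\lra GSp_4(\bF_\ell)$, unramified outside $N\ell$, such that $H_p$ is $\lambda$-integral and reduces to $\det(1-\br_\ell(\Fr_p)T)$ for all $p\nmid N\ell$. This does not restrict the power of $p$ in the denominator of $H_p$. By \cite[Proposition 3.2]{KY1}, (Rat) implies that $E$ is a number field and that every Galois conjugate of the eigenvalue system of $F$ occurs in the same space of cusp forms.

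In the sequel \cite{KY2}, the same authors removed (TR). They also proved a version for $GL_n$ which allows a bounded denominator. That version still needs a Hecke field of finite degree, automorphic Galois conjugates, and control of the denominators of all coefficients at all unramified primes. In another direction, Sarnak \cite{Sa}, Brumley \cite{Br} and Booker \cite{Bo} studied Maass forms on $GL_2$ all of whose eigenvalues are rational or quadratic integers, without assuming Galois representations.

In this paper we replace (Rat) and (Int) by a single condition, which is also necessary. It concerns one coefficient of $H_p$ on a set of primes of arbitrarily small density. We also need only a weak form of (Gal):
\begin{enumerate}
\item[(Gal$'$)] There is an infinite set $\mathcal L$ of primes and, for each $\ell\in\mathcal L$, a place $\lambda$ of $E$ with values in $\bF_\ell$ and a mod $\lambda$ representation $\br_\ell$ attached to $F$. Each element of $E$ is integral at almost all of these places.
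\end{enumerate}
The last sentence is automatic if $E$ is algebraic over $\Q$, but we do not assume that it is. For a set $P$ of primes, put $\den P=\limsup_{s\to1^+}(\sum_{p\in P}p^{-s})/\log\frac1{s-1}$.

\begin{theorem}[Main Theorem]\label{main}
Assume {\rm (Gal$'$)}. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a symplectically odd Artin representation $\rho_F:G_\Q\lra GSp_4(\C)$, unramified outside $N$, with $\det(1-\rho_F(\Fr_p)T)=H_p(T)$ for all $p\nmid N$.
\item[(b)] $\den\{p: a_p=\alpha\}>0$ for some $\alpha\in\C^\times$.
\item[(c)] $\den\{p: b_p=\beta\}>0$ for some $\beta\in\C$.
\item[(d)] $\den\{p: b_p\in\Z\}>0$.
\end{enumerate}
When these hold, $\rho_F$ is irreducible exactly when $\pi_F$ is not endoscopic, that is, when its transfer to $GL_4$ is cuspidal.
\end{theorem}

If $E$ is a number field, we can go below positive density. Let $\Ht(z)=\prod_v\max(1,\|z\|_v)$ be the multiplicative Weil height relative to $E$.

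\begin{theorem}\label{thin}
Assume that $[E:\Q]<\infty$ and that {\rm (Gal)} holds. Then either {\rm (a)} holds, or
$$\#\{p\le x:\ a_p\ne0,\ \Ht(a_p)\le(\log x)^{1/240}\}\ll_F\frac{x}{(\log x)^{1+1/240}}.$$
\end{theorem}

\begin{corollary}\label{cor}
Assume {\rm (Gal)} and {\rm (Rat)}, and fix an integer $D\ge1$. Each of the following conditions implies {\rm (a)}:
\begin{enumerate}
\item $\sum 1/p=\infty$, the sum being over the primes at which $Da_p$ is a non-zero algebraic integer;
\item $Db_p$ is an algebraic integer on a set of primes of positive upper density.
\end{enumerate}
\end{corollary}

We have $a_p\equiv4$ mod $\lambda$ whenever $\br_\ell(\Fr_p)=1$. Hence (Int) implies (1), and the corollary contains the main theorem of \cite{KY1}.

\begin{remark}
Our results remain conditional. One expects {\rm (a)} for every $F$, and we do not prove this, even under {\rm (Gal)} and {\rm (Rat)}. The forms $F$ include lifts of Maass forms of eigenvalue $\frac14$, and of their analogues over imaginary quadratic fields \cite[Sections 9 and 10]{KY2}, for which the problem is open. These lifts have $a_p=0$ at half of the primes, which is why $\alpha=0$ is excluded in {\rm (b)}.
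\end{remark}

The argument of \cite{DS}, \cite{KY1} and \cite{KY2} needs finitely many Hecke polynomials to account for nearly all primes. Group theory then bounds the image of $\br_\ell$. For a small set of primes group theory does not suffice. For instance, a unitarily normalized CM form of weight $3$ has only finitely many Hecke polynomials at the inert primes, and it has no Artin representation. So we have to use the automorphy and the infinity type of $F$. The ingredients are:
\begin{enumerate}
\item a reductive group $\bG\subset GSp_4(\C)$ built from an ultraproduct of the $\br_\ell$, which is finite only if (a) holds (Section \ref{mono});
\item a Rankin--Selberg identity which, with the theorem of Khare and Wintenberger, shows that $\bG$ is finite if its identity component fixes a non-zero vector (Section \ref{first});
\item base change and cuspidality criteria, which handle the coefficient $b_p$ (Section \ref{second});
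\item a bound for the zeros of a linear recurrence formed from a single Frobenius element (Section \ref{sparse}).
\end{enumerate}

Several of these ideas have earlier sources. For $\ell$-adic representations, the link between recurring eigenvalues and components of the monodromy group is due to Serre \cite{Se} and Rajan \cite{Raj}. The use of the effective Chebotarev theorem in Section \ref{sparse} also follows \cite{Se}. Ultraproducts of finite linear groups are used in a similar way in \cite{BGT}, and Lemma \ref{measure} adapts an argument of Furstenberg \cite{Fu}. Ramakrishnan \cite{Ra2} compared poles of $L$-functions involving the exterior square in order to exclude decompositions of a Galois representation.

\section{Transfer to $GL_4$ and the exterior square}\label{transfer}

For an isobaric representation $\Sigma$ of $GL_n$ over a number field, we call $n$ its degree. We write $t_\Sigma(\mathfrak p^k)$ for the sum of the $k$-th powers of its Satake parameters at $\mathfrak p$. These numbers, for almost all $\mathfrak p$ and all $k$, determine the cuspidal constituents of $\Sigma$ \cite{JS}.

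We say that $\Sigma$ is \emph{of Artin type} if its archimedean parameters are trivial on $\C^\times$. Its constituents then have central characters of finite order, so they are unitary. We say that $\Sigma$ is \emph{torsion} if there is $m$ such that its Satake parameters at almost all primes lie in the group $\mu_m$ of $m$-th roots of unity.

For a solvable Galois extension $L$, let $\Sigma_L$ be the base change \cite{AC}. It preserves Artin type. In a cyclic extension of prime degree, with associated character $\eta$, a cuspidal $\Sigma$ stays cuspidal unless $\Sigma\simeq\Sigma\otimes\eta$. In that case it splits into the Galois conjugates of one cuspidal representation.

\begin{prop}\label{lift}
There are isobaric representations $\Pi$ of $GL_4(\A)$ and $\Pi_6$ of $GL_6(\A)$, both of Artin type, such that for almost all $p$ the Satake parameters of $\Pi$ are the inverse roots of $H_p$, and those of $\Pi_6$ form their exterior square. In particular $t_\Pi(p)=a_p$ and $t_{\Pi_6}(p)=b_p$. Moreover, $\Pi$ is cuspidal, or $\Pi$ is torsion, or
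\begin{equation}\label{levi}
\Pi=\tau\boxplus(\tau\otimes\xi),\quad\text{with $\tau$ cuspidal of degree $2$ and $\xi$ of finite order.}
\end{equation}
\end{prop}

\begin{proof}
The main theorem of Cai, Friedberg and Kaplan \cite{CFK} transfers every cuspidal representation of $GSpin_5\simeq GSp_4$ to an automorphic representation of $GL_4$. The transfer is compatible with almost all Satake parameters and with the infinitesimal character. Let $\Pi$ be the isobaric sum of the cuspidal support of the transfer of $\pi_F$, with Satake parameters normalized as in \cite{KY1}. The infinitesimal character of $\pi_F$ is zero \cite[Theorem 4.2]{KY1}. So the same holds for each constituent of $\Pi$, and $\Pi$ is of Artin type. If $\Pi$ is cuspidal, $\Pi_6$ is Kim's exterior square \cite{Ki}.

Suppose that $\Pi$ is not cuspidal. By the shape of $H_p$, the involution $\tau\mapsto\tilde\tau\otimes\omega$ permutes its constituents. A constituent $\tau$ of degree $3$ would be fixed, so its central character would satisfy $\omega_\tau^2=\omega^3$. This is impossible because $\omega$ is odd. Hence all constituents have degree at most $2$, and $\Pi_6$ exists by \cite{Ra1}.

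If the involution moves a constituent of degree $2$, we get (\ref{levi}). Otherwise, let $\tau$ be a constituent of degree $2$. If $\omega_\tau$ is odd, then $\tau$ comes from a holomorphic form of weight one, and it is torsion by \cite{DS}. If $\omega_\tau$ is even, then $\tau$ has the non-trivial self-twist $\omega\omega_\tau^{-1}$. It then becomes a sum of characters of finite order over a quadratic field, so it is again torsion. Constituents of degree $1$ have finite order. Thus $\Pi$ is torsion.
\end{proof}

\begin{lemma}\label{stable}
Suppose that $\Pi$ is not torsion. Suppose also that either $\Pi\simeq\Pi\otimes\eta$, where $\eta$ is the character of a quadratic field $K$, or $\Pi$ is not cuspidal and $K=\Q$. Then $\Pi_K=\tau\boxplus\tau'$ with $\tau$ of degree $2$, where $\tau'$ is the Galois conjugate of $\tau$ in the first case and a twist of $\tau$ in the second.

The representation $\Pi_6$ has exactly one constituent $\Xi$ of degree at least $3$, and $\Xi_L$ is cuspidal for every solvable Galois extension $L/\Q$. The degree of $\Xi$ is $3$ if $\tau'$ is a twist of $\tau$, and $4$ otherwise.
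\end{lemma}

\begin{proof}
The first assertion follows from the description of cyclic base change and from (\ref{levi}). Let $L\supset K$ be solvable and Galois over $\Q$. If one of $\tau_L,\tau'_L$ were not cuspidal, neither would be. Then $\Pi_L$ would be a sum of characters of finite order, and $\Pi$ would be torsion. So both are cuspidal. As this holds for every $L$, neither is dihedral.

Let $\delta,\delta'$ be the central characters of $\tau,\tau'$. Then
\begin{equation}\label{six}
(\Pi_6)_L=\delta_L\boxplus\delta'_L\boxplus(\tau_L\boxtimes\tau'_L).
\end{equation}
By \cite[Theorem M]{Ra1}, the last term is cuspidal unless $\tau'_L$ is a twist of $\tau_L$. In that case it is the sum of a character and a cuspidal representation of degree $3$, by \cite{GJ}. So (\ref{six}) always has exactly one constituent of degree greater than $1$, and its degree is $3$ or $4$.

Taking $L=K$, we obtain $\Xi$, and we see that the other constituents of $\Pi_6$ have degree at most $2$. If $\Xi$ split in some step of a tower of cyclic extensions of prime degree, its pieces would have degree at most $2$. This contradicts what we have just shown about (\ref{six}).
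\end{proof}

\section{Mean values from the Rankin--Selberg method}

For a function $f$ defined at almost all primes, put
$$\M(f)=\lim_{s\to1^+}\Big(\sum_pf(p)p^{-s}\Big)\Big/\log\frac1{s-1}$$
if the limit exists. For $f\ge0$, let $\M^+(f)$ be the corresponding upper limit.

\begin{lemma}\label{RS}
Let $\Sigma$ be an isobaric representation of $GL_n(\A)$ of Artin type.
\begin{enumerate}
\item $\M^+(|t_\Sigma|^2)\le n^2$.
\item Let $\Phi$ be a torsion isobaric representation. Then $\M(t_\Sigma\overline{t_\Phi})$ is the number of pairs consisting of a constituent of $\Sigma$ and an isomorphic constituent of $\Phi$.
\item If $\Pi$ is cuspidal, no character occurs twice in $\Pi_6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a sufficiently large finite set of places. For unitary cuspidal $\Sigma_1,\Sigma_2$, the function $L^S(s,\Sigma_1\times\tilde\Sigma_2)$ has a simple pole at $s=1$ if $\Sigma_1\simeq\Sigma_2$, and is finite and non-zero there otherwise \cite{JS}, \cite{Sh1}. For $s>1$ we have the convergent expansion
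$$\log L^S(s,\Sigma\times\tilde\Sigma)=\sum_{p\notin S}\sum_{k\ge1}\frac{|t_\Sigma(p^k)|^2}{kp^{ks}},$$
which gives (1). By the Cauchy--Schwarz inequality and convergence at $s=5/4$, the sum $\sum_p\sum_{k\ge2}|t_\Sigma(p^k)|/(kp^k)$ is finite. Since $t_\Phi$ is bounded, the terms with $k\ge2$ contribute $O(1)$ to $\log L^S(s,\Sigma\times\tilde\Phi)$. This gives (2).

For (3), let $\chi$ be a unitary character and write
$$L^S(s,\Pi\times\Pi\otimes\chi^{-1})=L^S(s,\Pi_6\otimes\chi^{-1})\,L^S(s,\Pi,{\rm Sym}^2\otimes\chi^{-1}).$$
At $s=1$ the left side has at most a simple pole, and the last factor does not vanish \cite{Sh2}.
\end{proof}

\section{Monodromy of the mod $\ell$ Galois representations}\label{mono}

From now on we assume (Gal$'$). Let $G_\ell$ be the finite group $\br_\ell(G_\Q)$. Extend each place $\lambda$ to the algebraic closure $\bE$ of $E$ in $\C$. Each element of $\bE$ is still integral at almost all of these places.

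Fix a non-principal ultrafilter $\mathcal U$ on $\mathcal L$. We say ``for most $\ell$'' to mean for all $\ell$ in some member of $\mathcal U$. The ultraproduct $\Omega=\prod_{\mathcal U}\bF_\ell$ is an algebraically closed field of characteristic zero with the cardinality of the continuum. Reduction embeds the countable field $\bE$ in $\Omega$. We identify $\Omega$ with $\C$ by an isomorphism which is the identity on $\bE$.

Let
$$\Gamma=\prod\nolimits_{\mathcal U}G_\ell\subset GSp_4(\C),\qquad V=\C^4.$$
Let $\bG$ be the Zariski closure of $\Gamma$, let $\bG^0$ be its identity component, and put $Q=\bG/\bG^0$. The map $\varrho(g)=(\br_\ell(g))_\ell$ is a homomorphism $G_\Q\lra\Gamma$. It need not be continuous, but for any choice of Frobenius element we have
\begin{equation}\label{varrho}
\det(1-\varrho(\Fr_p)T)=H_p(T)\qquad(p\nmid N).
\end{equation}

We use three consequences of \L o\'s's theorem.
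\begin{enumerate}
\item A $\Gamma$-stable subspace of $V$ is an ultraproduct of $G_\ell$-stable subspaces, so it has a stable complement. Hence $\bG^0$ is reductive.
\item Since $\det\br_\ell=\omega^2$, the character $\nu$ has finite order on $\bG$. Hence $\bG^0\subset Sp_4$.
\item For most $\ell$ there is a surjective homomorphism $G_\ell\lra Q$, and the ultraproduct of these is $\Gamma\lra Q$. A polynomial identity on a coset of $\bG^0$ holds, for most $\ell$, on the corresponding fibre in $G_\ell$, with constants in $\bE$ replaced by their reductions.
\end{enumerate}
We write $q_\ell:G_\Q\lra Q$ for the resulting continuous surjection.

\begin{prop}\label{finite}
If $\Pi$ is torsion, then $\bG^0=1$. If $\bG^0=1$, then {\rm (a)} holds.
\end{prop}

\begin{proof}
Let $\Pi$ be torsion. By the Chebotarev theorem there is $m$ such that $(g^m-1)^4=0$ on every $G_\ell$, and hence on $\bG$. So the reductive group $\bG^0$ contains no non-trivial torus, and it is trivial.

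Now let $\bG^0=1$, so that $Q=\Gamma\subset GSp_4(\C)$. Let $Y$ be the finite set of polynomials $\det(1-gT)$ with $g\in Q$. By (\ref{varrho}), every $H_p$ lies in $Y$. For most $\ell$, the elements of $Y$ are distinct mod $\lambda$, and $\det(1-q_\ell(g)T)$ reduces to $\det(1-\br_\ell(g)T)$ for all $g\in G_\Q$. Therefore $\det(1-q_\ell(\Fr_p)T)=H_p(T)$ for $p\nmid N\ell$.

As in \cite{DS}, two such primes $\ell$ give isomorphic representations. So $q_\ell$ is unramified outside $N$, and the equality holds for all $p\nmid N$. For most $\ell$, the similitude of complex conjugation under $q_\ell$ is $\pm1$ and reduces to $-1$, so it is $-1$. We take $\rho_F=q_\ell$.
\end{proof}

If $X\subset\bG$ is constructible, then $X\cap\Gamma$ is an ultraproduct of subsets $X_\ell\subset G_\ell$. Put $\mu(X)=\lim_{\mathcal U}|X_\ell|/|G_\ell|$. This is a finitely additive probability measure, invariant under translation by $\Gamma$.

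\begin{lemma}\label{measure}
A closed set $X\subset\bG$ with $\mu(X)>0$ contains a coset of $\bG^0$.
\end{lemma}

\begin{proof}
Choose a closed $Y\subset X$ which is minimal subject to $\mu(Y)>0$. Every translate $\gamma Y$ with $\gamma\in\Gamma$ is minimal as well, so distinct translates meet in a set of measure zero. Hence there are at most $1/\mu(Y)$ translates. The stabilizer of $Y$ therefore has finite index in $\Gamma$. Its closure contains $\bG^0$ and preserves $Y$.
\end{proof}

The maps $q_\ell$ may vary with $\ell$, because they may ramify at $\ell$. Let $R$ be the smallest normal subgroup of $Q$ such that $q_\ell$ mod $R$ is the same map for most $\ell$. This continuous surjection $G_\Q\lra Q/R$ is also the map induced by $\varrho$. We use it to regard characters of $Q/R$, and of its subgroups, as Hecke characters of finite order.

Put $a(g)=\tr g$ and $b(g)=\tr\wedge^2g$.

\begin{lemma}\label{coset}
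Let $f$ be $a$ or $b$, and suppose that $P=\{p:f_p=z\}$ has positive upper density. Let $\mathcal C\subset Q$ be the set of components of $\bG$ on which $f$ is identically equal to $z$. Then $\mathcal C$ contains a coset of $R$.
\end{lemma}

\begin{proof}
Put $\delta=\den P$. By Lemma \ref{measure}, the part of $\{f=z\}$ outside the components in $\mathcal C$ has measure zero. Let $r\ge1$. By the Chebotarev theorem, for most $\ell$,
\begin{equation}\label{exc}
\den\{p\in P:\ q_\ell(\Fr_p)\notin\mathcal C\}<\delta/(2r).
\end{equation}

Write the indicator function of $\mathcal C$ as $h_0+h_1$, where $h_0$ is its average over the cosets of $R$. Then $h_1$ is a linear combination of irreducible characters which do not factor through $Q/R$, and its $L^2$-norm is at most $1$. Suppose that $\mathcal C$ contains no coset of $R$. Then $h_1\ge1/|R|$ on $\mathcal C$.

Let $\chi$ be a character occurring in $h_1$, and let $\chi'$ be any Artin character. We claim that $\chi\circ q_\ell\ne\chi'$ for most $\ell$. Otherwise $q_\ell$ mod $\ker\chi$ would have a fixed kernel for most $\ell$. It would then be a fixed map for most $\ell$, and so $R\subset\ker\chi$, which is false.

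We can thus choose $\ell_1,\dots,\ell_r$ successively, satisfying (\ref{exc}), so that the functions $h_1\circ q_{\ell_i}$ on $G_\Q$ are pairwise orthogonal. Their sum has mean square at most $r$. It is at least $r/|R|$ at the Frobenius elements of a set of primes of upper density at least $\delta/2$. Hence $\delta r^2/(2|R|^2)\le r$, which fails for large $r$.
\end{proof}

\section{Vectors fixed by the identity component}\label{first}

\begin{prop}\label{fixed}
If $\bG^0$ fixes a non-zero vector of $V$, then $\bG^0=1$.
\end{prop}

\begin{proof}
Suppose that $V_1=V^{\bG^0}\ne0$ and $\bG^0\ne1$. By Proposition \ref{finite}, $\Pi$ is not torsion. Let $V_2$ be the sum of the non-trivial isotypic components of $V$ under $\bG^0$. The spaces $V_1,V_2$ are non-zero, $\bG$-stable and orthogonal to each other, so both are non-degenerate planes. The group $\bG$ acts on $V_1$ through $Q$, with determinant $\nu$.

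Let $m$ be an even common multiple of $|Q|$ and the order of $\omega$. By (\ref{varrho}), every $H_p$ has an inverse root in $\mu_m$. In the case (\ref{levi}) this would make $\Pi$ torsion, since $\xi$ and $\omega_\tau$ have finite order. So $\Pi$ is cuspidal.

\smallskip
\emph{Step 1: the choice of $\ell$.} The group $\bG^0$ is either $SL(V_2)$ or a maximal torus of it. In the first case let $\eta$ be the trivial character of $Q$. In the second, let $\eta$ be the sign of the permutation of the two eigenlines of $\bG^0$ in $V_2$. On each component of $\bG$ whe $\eta=1$, the trace on $V_2$ is non-constant, while the trace on $V_1$ and the determinant on $V_2$ are constant. So the closed set
$$Z=\{g\in\bG:\ \eta(g)=1,\ a(g)\det(g^m-1\,|\,V_2)=0\}$$
contains no component, and $\mu(Z)=0$.

For most $\ell$ the following hold: $\ell\nmid m$; the decomposition of $V$ comes from a decomposition $V_{1,\ell}\oplus V_{2,\ell}$ of $\br_\ell$; and the set $Z_\ell\sub G_\ell$ defined by the same conditions as $Z$ satisfies $|Z_\ell|<10^{-4}|G_\ell|$. Fix such an $\ell$.

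Through $q_\ell$, the character $\eta$ becomes a Dirichlet character of order at most $2$, and $V_1$ becomes an Artin representation $\sigma:G_\Q\lra GL_2(\C)$. The characteristic polynomials of $\sigma$ reduce to those of $V_{1,\ell}$. Thus $\det\sigma$ reduces to $\nu\circ\br_\ell$, and $\sigma$ is odd. Put $s_p=\tr\sigma(\Fr_p)$.

\smallskip
\emph{Step 2: an identity.} Let $p\nmid N\ell$ satisfy $\eta(p)=1$ and $\br_\ell(\Fr_p)\notin Z_\ell$. For $g\in GSp_4$, the coefficient of $T^3$ in $\det(1-gT)$ is $-\nu(g)a(g)$. Since $a_p\not\equiv0$, we get $\det\sigma(\Fr_p)\equiv\omega(p)$ mod $\lambda$. Reduction is injective on $\mu_m$, so this is an equality.

Let $\zeta\in\mu_m$ be an inverse root of $H_p$. Its reduction is not an eigenvalue of $\Fr_p$ on $V_{2,\ell}$, so $\zeta$ is an eigenvalue of $\sigma(\Fr_p)$. Hence $s_p=\zeta+\omega(p)/\zeta$. The equation $H_p(\zeta^{-1})=0$ now reads $s_p^2-a_ps_p+b_p-2\omega(p)=0$. Dividing by $\omega(p)$ gives
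\begin{equation}\label{identity}
a_p\overline{s_p}=b_p\overline{\omega(p)}+|s_p|^2-2.
\end{equation}

\smallskip
\emph{Step 3: mean values.} Let $\Ad\sigma$ be the adjoint representation of degree $3$, whose trace is $A_p=|s_p|^2-1$. Put $\Phi=(1\oplus\eta)\otimes\Ad\sigma$, whose trace is $\phi_p=(1+\eta(p))A_p$.

The odd representation $\sigma$ is automorphic, by \cite[Corollary 10.2]{KW} and \cite{Kis}, or by class field theory if it is reducible. By \cite{GJ} and \cite{KS}, both $\Phi$ and $\sigma\otimes\Phi$ then correspond to isobaric representations, and these are torsion. By Lemma \ref{RS}(2), the means
$$m_1=\M(a_p\overline{s_p}\phi_p),\qquad m_2=\M(b_p\overline{\omega(p)}\phi_p)$$
exist and are non-negative integers.

Put $m_3=\M((A_p-1)\phi_p)$. Let $n_\chi$ be the multiplicities of the irreducible characters in the restriction of $\Ad\sigma$ to $\ker\eta$, and let $n_1$ be that of the trivial character. Then $m_3$ is $\sum n_\chi^2-n_1$ or twice this number. Since $\Ad\sigma$ has degree $3$, we get $m_3\ge1$.

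Let $\Delta_p$ be $\phi_p$ times the difference of the two sides of (\ref{identity}). By Step 2, it vanishes outside a set of primes of density less than $10^{-4}$. It always satisfies $|\Delta_p|\le6(2|a_p|+|b_p|+2)$. By the Cauchy--Schwarz inequality and Lemma \ref{RS}(1),
$$|m_1-m_2-m_3|=|\M(\Delta)|\le6(2\cdot4+6+2)\cdot10^{-2}<1.$$
Thus $m_1>0$. By Lemma \ref{RS}(2), the cuspidal representation $\Pi$ is a constituent of the representation attached to $\sigma\otimes\Phi$. So $\Pi$ is torsion, a contradiction.
\end{proof}

\section{Recurring values of the middle coefficient}\label{second}

\begin{prop}\label{middle}
If $\den\{p:b_p=\beta\}>0$ for some $\beta\in\C$, then $\bG^0=1$.
\end{prop}

\begin{proof}
Suppose that $\bG^0\ne1$. Then $\Pi$ is not torsion, and $V^{\bG^0}=0$ by Proposition \ref{fixed}. By Lemma \ref{coset}, there is a coset $Rq\subset Q$ on all of whose components $b=\beta$.

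We first show that one of the following holds.
\begin{enumerate}
\item[(A)] $V$ is the orthogonal sum of two non-degenerate planes $V_1,V_2$ which are permuted by $\bG$. The group $\bG^0$ acts on $V_i$ through $SL(V_i)$ or a maximal torus of it, and $(V_1\otimes V_2)^{\bG^0}=0$. If some element of $\bG$ exchanges the planes, then $\bG^0$ is a torus with four distinct weights on $V$.
\item[(B)] $\bG^0$ is a torus of dimension one, with weights $x,x,x^{-1},x^{-1}$ on $V$.
\end{enumerate}
If $\bG^0$ is a torus, its weights $x^{\pm1},y^{\pm1}$ are non-trivial. We get (A) if they are distinct, and (B) otherwise.

Suppose that $\bG^0$ is not a torus. Its derived group is $Sp_4$, or $SL_2\times SL_2$, or $SL_2$ acting as ${\rm Sym}^3$, ${\rm St}\oplus{\rm St}$ or ${\rm St}\oplus1\oplus1$, where ${\rm St}$ is the standard representation. In a component on which $b$ is constant, choose an element $g$ which normalizes a Borel subgroup of $\bG^0$ and a maximal torus in it. Then $g$ commutes with the sum $\kappa$ of the positive coroots.

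In the first four cases the highest weight of $\kappa$ on $\wedge^2V$ is positive and has multiplicity one. Then $b(\kappa(t)g)$ is not constant in $t$, which is a contradiction. In the last case we get (A), with both planes stable.

\smallskip
\emph{Case (A).} Let $\eta_0$ be the sign of the permutation of $V_1,V_2$. Define characters $\eta_1,\eta_2$ of $\ker\eta_0$ by putting $\eta_i(g)=-1$ if $\bG^0$ acts on $V_i$ through a torus and $g$ exchanges its two eigenlines, and $\eta_i(g)=1$ otherwise.

On $\ker\eta_0$ we have $b=2\nu+t_1t_2$, where $t_i$ is the trace on $V_i$. If some $\eta_i$ is $-1$, then $t_i=0$ and $b=2\nu$. On a component where $\eta_1=\eta_2=1$, the function $t_1t_2$ is a non-zero matrix coefficient of the $\bG^0$-module $V_1\otimes V_2$, so it is not constant.

Where $\eta_0=-1$ we have $a=0$, and the four weight lines are permuted by a $4$-cycle or by a double transposition. For a $4$-cycle, $b=0$. A double transposition which exchanges the planes fixes exactly two of the six basis lines of $\wedge^2V$. Their weights are non-trivial and inverse to each other, so $b$ is not constant on such a component.

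Suppose first that $\beta=0$. Then $Rq$ consists of $4$-cycles. These are the elements with $\eta_0=\theta=-1$, where $\theta$ is the sign of the permutation of the weight lines. So $\eta_0$ and $\theta$ are trivial on $R$, and they are non-trivial quadratic Dirichlet characters. On $\bG$ we have $a(1-\eta_0)=0$ and $b(1-\eta_0)(1-\theta)=0$. Evaluating at all $\varrho(\Fr_p^k)$, we obtain
$$\Pi\simeq\Pi\otimes\eta_0,\qquad \Pi_6\boxplus(\Pi_6\otimes\eta_0\theta)\simeq(\Pi_6\otimes\eta_0)\boxplus(\Pi_6\otimes\theta).$$
So Lemma \ref{stable} applies, and $\Xi$ is isomorphic to $\Xi\otimes\eta_0$ or to $\Xi\otimes\theta$. Then $\Xi$ splits over a quadratic field, a contradiction.

Suppose next that $\beta\ne0$. On $Rq$ we have $\eta_0=1$, $\nu=\beta/2$ and $(\eta_1,\eta_2)\ne(1,1)$. The image of $Rq$ under $(\eta_1,\eta_2)$ is a coset in $\{\pm1\}^2$ which misses the identity. So some $\eta\in\{\eta_1,\eta_2,\eta_1\eta_2\}$ is identically $-1$ on $Rq$. Thus $\eta_0$, $\nu$ and $\eta$ are trivial on $R$.

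Let $K$ be the field of degree at most $2$ cut out by $\eta_0$. Then $\eta$ is a non-trivial quadratic character of $K$. The identity $(b-2\nu)(1-\eta)=0$ on $\ker\eta_0$ gives
\begin{equation}\label{twice}
(\Pi_6)_K\boxplus\nu_K\eta\boxplus\nu_K\eta\simeq((\Pi_6)_K\otimes\eta)\boxplus\nu_K\boxplus\nu_K.
\end{equation}
If $K\ne\Q$, then $\Pi\simeq\Pi\otimes\eta_0$. If $K=\Q$, then $\nu$ occurs at least twice in $\Pi_6$, so $\Pi$ is not cuspidal by Lemma \ref{RS}(3). In both cases Lemma \ref{stable} applies, and (\ref{twice}) gives $\Xi_K\simeq\Xi_K\otimes\eta$. So $\Xi$ splits over a solvable Galois extension, a contradiction.

\smallskip
\emph{Case (B).} Let $U,U'$ be the two weight spaces, and let $\eta$ be the sign of their permutation. The lines $\wedge^2U$ and $\wedge^2U'$ have weights $x^{\pm2}$, so $b$ is non-constant on each component where $\eta=1$. Hence $\eta=-1$ on $Rq$, and $\eta$ is the character of a quadratic field $K$. Since $a(1-\eta)=0$, we have $\Pi\simeq\Pi\otimes\eta$. We use the notation of Lemma \ref{stable} and its proof.

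Let $\psi$ be the representation of $Q$ on $(\wedge^2V)^{\bG^0}=U\otimes U'$. The symplectic form gives $\psi=\nu\oplus\psi_3$, where $\psi_3\otimes\nu^{-1}$ is orthogonal and restricts to $\Ad U$ on $\ker\eta$. Where $\eta=-1$, we have $b=\tr\psi$.

Choose $\ell$, among most $\ell$, so that the finitely many values of $\tr\psi$ are distinct mod $\lambda$. Regard $\psi$ and $\nu$ as Artin representations through $q_\ell$. For almost all $p$ and for $\eta(p)^k=-1$, the number $t_{\Pi_6}(p^k)=b(\varrho(\Fr_p^k))$ is one of these values, and it is congruent to $\tr\psi(\Fr_p^k)$. Therefore
\begin{equation}\label{inert}
(1-\eta(p)^k)\,t_{\Pi_6}(p^k)=(1-\eta(p)^k)\,\tr\psi(\Fr_p^k)
\end{equation}
for almost all $p$ and all $k$. The image $J$ of $\ker\eta$ in $PGL(U)$ is finite, so it is solvable or isomorphic to $A_5$.

Suppose that $J$ is solvable. Then $\psi$ has solvable image. By Tate's lifting theorem, $\psi_3$ is a twist of the adjoint of a two-dimensional Artin representation with solvable image. By \cite{La}, \cite{Tu} and \cite{GJ}, $\psi$ corresponds to an isobaric representation $\Psi$. Now (\ref{inert}) gives
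$$\Pi_6\boxplus(\Psi\otimes\eta)\simeq(\Pi_6\otimes\eta)\boxplus\Psi.$$
Since $\Xi\not\simeq\Xi\otimes\eta$, it follows that $\Xi$ is a constituent of $\Psi$. But $\Psi$ becomes a sum of trivial characters over the solvable field cut out by $\psi$, a contradiction.

Suppose finally that $J\simeq A_5$. Then $\psi_3$ is irreducible, so (\ref{inert}) gives $\M(b_p\overline{\nu(p)}(1-\eta(p)))=1$. Thus the multiplicities of $\nu$ and $\nu\eta$ in $\Pi_6$ differ by exactly $1$, and $\nu$ occurs.

Assume that $\Xi$ has degree $4$. Then the rest of $\Pi_6$ has base change $\delta\boxplus\delta'$ to $K$. One of the conjugate characters $\delta,\delta'$ equals $\nu_K$, so both do. The rest of $\Pi_6$ is then $\nu\boxplus\nu$ or $\nu\boxplus\nu\eta$, and the difference of the multiplicities is even. So $\Xi$ must have degree $3$, and $\tau'=\tau\otimes\xi$. Here $\xi$ has finite order because $\xi^2=\delta'/\delta$.

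Let $K'/K$ be the cyclic extension cut out by $\xi$, so that $\Pi_{K'}=\tau_{K'}\boxplus\tau_{K'}$. By the Chebotarev theorem, the characteristic polynomial of every element of every $\br_\ell(G_{K'})$ is a square. Let $\Gamma'$ be the ultraproduct of these groups. It has finite index in $\Gamma$, so its closure contains $\bG^0$. The characteristic polynomial is a square on this closure too.

For $g\in\Gamma'$ and general $t\in\bG^0$, the element $tg$ has no eigenvalue common to $U$ and $U'$. Hence $g$ has a double eigenvalue on $U$, and its image in the finite group $J$ is trivial. But $\Gamma'$ contains the commutators of $\Gamma\cap\ker\eta$, and the latter group maps onto $J$. So $J$ is abelian, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

If (a) holds, then $a_p=4$ and $b_p=6$ at the primes $p\nmid N$ which split completely in the field cut out by $\rho_F$. This gives (b), (c) and (d).

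Assume (d). By Lemma \ref{RS}(1), $\den\{p:|b_p|>B\}\le36/B^2$. For large $B$, the primes with $b_p\in\Z\cap[-B,B]$ therefore have positive upper density. Upper density is subadditive, so (c) follows.

Condition (c) implies (a) by Propositions \ref{middle} and \ref{finite}.

Assume (b). By Lemma \ref{coset}, there is $y\in\bG$ such that $\tr(gy)=\alpha$ for all $g\in\bG^0$. So a non-zero constant is a matrix coefficient of the semisimple $\bG^0$-module $V$, and hence $V^{\bG^0}\ne0$. Propositions \ref{fixed} and \ref{finite} give (a).

Finally, under (a), the number $\M(|a_p|^2)$ is the inner product of the character of $\rho_F$ with itself. By Lemma \ref{RS}(2), it equals $1$ exactly when $\Pi$ is cuspidal. This proves Theorem \ref{main}. \qed

\section{Sets of primes of density zero}\label{sparse}

In this section $d=[E:\Q]$ is finite and (Gal) holds. We take for $\mathcal L$ the set of all primes $\ell\nmid2N$.

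\begin{lemma}\label{goodprime}
If {\rm (a)} fails, there is a prime $p_0\nmid N$ such that no inverse root of $H_{p_0}$ is a root of unity.
\end{lemma}

\begin{proof}
Suppose not. The inverse roots have degree at most $4d$ over $\Q$, so there is $m$ such that every $H_p$ has an inverse root in $\mu_m$. By the Chebotarev theorem, $\det(g^m-1)=0$ on each $G_\ell$, and hence on $\bG$. So a maximal torus of $\bG^0$ has a trivial weight on $V$.

If $\bG^0$ is a torus, this says that $V^{\bG^0}\ne0$. Otherwise, by the list in Section \ref{second}, its derived group is $SL_2$ acting as ${\rm St}\oplus1\oplus1$. A vector of trivial weight is then fixed by both the derived group and the maximal torus, so again $V^{\bG^0}\ne0$. Propositions \ref{fixed} and \ref{finite} now give (a), a contradiction.
\end{proof}

\begin{prop}\label{spread}
Suppose that {\rm (a)} fails. For every sufficiently large $y$ there is a prime $\ell\in(y,2y]$ such that $|G_\ell|\ll\ell^{15}$ and
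$$\#\{h\in G_\ell:\ \tr h=\alpha\}\ll\ell^{-1/5}|G_\ell|\qquad\text{for all }\alpha\in\bF_\ell^\times.$$
The implied constants depend only on $F$.
\end{prop}

\begin{proof}
Let $\beta_1,\dots,\beta_4$ be the inverse roots of $H_{p_0}$. We claim that there is a constant $C_0$ such that, for all $c_1,\dots,c_4\in\C$, the equation
\begin{equation}\label{rec}
c_1\beta_1^k+\cdots+c_4\beta_4^k=1
\end{equation}
has at most $C_0$ solutions $k\in\Z$.

We use \cite[Theorem 1.1]{ESS}: for non-zero $c_i$, the equation $\sum_{i=1}^nc_ix_i=1$ has at most $\exp((6n)^{3n}(r+1))$ solutions without a vanishing subsum in a subgroup of $(\C^\times)^n$ of rank $r$. Given a solution $k$ of (\ref{rec}), choose a minimal set $I$ with $\sum_{i\in I}c_i\beta_i^k=1$. This sum has no vanishing subsum, and $k$ is determined by $(\beta_i^k)_{i\in I}$ because no $\beta_i$ is a root of unity. There are $15$ possible sets $I$, so the claim follows.

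Let $M\ge2$, and consider the matrix with rows $(\beta_1^k,\dots,\beta_4^k,1)$ for $0\le k<M$. Call $\ell$ \emph{bad} if it divides $2Np_0$, or if some $\beta_i$ or some non-zero minor of this matrix is a non-unit at some place above $\ell$.

Up to a monomial in the $\beta_i$, every minor equals one which involves the row $k=0$. There are $O(M^4)$ such minors. They lie in a fixed number field and have logarithmic height $O(M)$. Therefore
$$\sum_{\ell\ {\rm bad}}\log\ell\ll M^5.$$
On the other hand, $\sum\log\ell\gg y$ for the primes in $(y,2y]$ which split completely in $E$. So for a suitable $M\asymp y^{1/5}$, one of these primes is not bad. Fix it. The characteristic polynomials of $\br_\ell$ lie in $\F_\ell[T]$, so $G_\ell$ is conjugate to a subgroup of $GL_4(\F_\ell)$ \cite[Lemme 6.13]{DS}. Its determinant has bounded order, and hence $|G_\ell|\ll\ell^{15}$.

Every submatrix of our matrix keeps its rank mod $\lambda$. For a given set of $k\in[0,M)$, the equations (\ref{rec}) are therefore solvable for the $c_i$ over $\bF_\ell$ if and only if they are solvable over $\C$. So for any $c_i\in\bF_\ell$, the reduction of (\ref{rec}) has at most $C_0$ solutions in $[0,M)$.

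Let $g\in G_\ell$ be the semisimple part of $\br_\ell(\Fr_{p_0})$. In a basis which diagonalizes $g$, we have $\tr(g^kh)=\sum_ih_{ii}\beta_i^k$ mod $\lambda$. For $\alpha\ne0$ it follows that
$$M\cdot\#\{h\in G_\ell:\tr h=\alpha\}=\sum_{h\in G_\ell}\#\{0\le k<M:\tr(g^kh)=\alpha\}\le C_0|G_\ell|.$$
This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thin}]
Suppose that (a) fails, and let $x$ be large. Apply Proposition \ref{spread} with $2y=(\log x)^{1/16}$. Let $L$ be the field cut out by $\br_\ell$. It is Galois over $\Q$ and unramified outside $N\ell$. By \cite[Proposition 6]{Se}, its absolute discriminant satisfies
$$\log d_L\le|G_\ell|\log(N\ell|G_\ell|)\ll\ell^{15}\log\ell.$$

By \cite[Theorem 1.4]{LMO}, the number of $p\le x$ with Frobenius in a conjugacy class $C$ is $O(\frac{|C|}{|G_\ell|}\frac x{\log x})$, with an absolute constant. This holds as soon as $\log x$ exceeds an absolute constant times $\log d_L\cdot\log\log d_L\cdot\log\log\log(e^{20}d_L)$. That quantity is $O(\ell^{15}(\log\ell)^3)$, while $\log x\ge\ell^{16}$. So each non-zero residue class mod $\lambda$ contains $a_p$ for $O(x(\log x)^{-1-1/80})$ primes $p\le x$.

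Put $B=(\log x)^{1/240}$, so that $B<\ell$. There are $O(B^2)$ elements of $E$ of height at most $B$ \cite{Sc}. The non-zero ones are units at $\lambda$, because $\Ht(z)=\Ht(z^{-1})<\ell$. Since $\frac1{80}-\frac2{240}=\frac1{240}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (Rat), we may apply Proposition \ref{lift} and Lemma \ref{RS}(1) to every conjugate of $F$. For each embedding $\iota:E\lra\C$ we get
\begin{equation}\label{conj}
\M^+(|\iota a_p|^2)\le16,\qquad \M^+(|\iota b_p|^2)\le36.
\end{equation}

Assume (2). The primes at which some conjugate of $b_p$ exceeds $B$ in absolute value have upper density at most $36d/B^2$. Only finitely many elements of $D^{-1}\mathcal O_E$ have all their conjugates bounded by $B$. Taking $B$ large, we obtain condition (c) of Theorem \ref{main}, and hence (a).

Assume (1), and suppose that (a) fails. By Theorem \ref{thin} and partial summation, $\sum1/p$ converges over the primes with $a_p\ne0$ and $\Ht(a_p)\le(\log p)^{1/240}$.

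If $Da_p\in\mathcal O_E$, then $\Ht(a_p)\le D^d\prod_\iota\max(1,|\iota a_p|)$. So the remaining large primes in (1) satisfy $\sum_\iota|\iota a_p|^2\gg(\log p)^{1/(120d)}$. Taking $s=1+1/\log x$ in (\ref{conj}) gives $\sum_{p\le x}|\iota a_p|^2/p\ll\log\log x$. Hence the remaining primes with $2^j<\log p\le2^{j+1}$ contribute $O(j2^{-j/(120d)})$ to $\sum1/p$. The sum over $j$ converges, which contradicts (1).
\end{proof}

\end{document}
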